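\documentclass[12pt]{article}
\usepackage{fullpage,amsfonts,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prob}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}

\def\proof{\noindent{\bf Proof.\ }}
\def\qed{~~\vrule height8pt width4pt depth0pt}
\def\ex{{\mathbb E}}
\def\pr{{\mathbb P}}
\def\eps{\varepsilon}
\def\no{\noindent}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\title{Contention resolution for hypergraph matchings\\ with small codegrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a hypergraph of rank at most $k$, and let $x$ be a fractional matching of $H$ that gives each pair of vertices weight at most $\gamma/(k\log^5k)$, where $\gamma=\gamma(\eps)>0$. Suppose that the edges arrive in random order and that each edge $e$ is active independently with probability $x_e$. Then a matching of active edges can be chosen online so that it contains each $e$ with probability at least $(1-\eps)(1-k^{-1/(k-1)})x_e$. The constant is optimal for every $k$, and the condition on pairs is optimal up to its logarithmic factor. This determines the best random-order contention resolution guarantee in the vanishing regime for every rank. Ma, MacRury and Nuti had determined it for graphs.

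We also treat adversarial orders, and orders chosen by the algorithm. In all three models the best guarantee is $(1+o(1))(\log k)/k$ as $k\to\infty$.
\end{abstract}

\section{Introduction}

We work with a finite hypergraph $H$ of {\em rank} at most $k$, meaning that each edge has between $2$ and $k$ vertices. Repeated edges are allowed. Each edge $e$ has a value $x_e\ge0$, and $x(A)$ denotes the total value of a set $A$ of edges. We assume that $x$ is a {\em fractional matching}: the edges containing any one vertex have total value at most $1$. The {\em codegree} of $x$ is the maximum total value of the edges containing two given distinct vertices.

Each edge $e$ is {\em active} independently with probability $x_e$. A {\em contention resolution scheme} knows $H$ and $x$ and examines the edges one at a time. On examining an edge it learns whether that edge is active, and must accept or reject it for good. The accepted edges must be active and must form a matching. The scheme is {\em $c$-selectable} if it accepts each edge $e$ with probability at least $cx_e$. The order of examination may be {\em random} (uniformly), {\em adversarial} (fixed beforehand and unknown to the scheme) or {\em free} (chosen by the scheme as it goes). Our subject is the following problem.

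\begin{prob}\label{pb:main}
For each $k$, find the best selectability that can be guaranteed in random order as the codegree of $x$ tends to zero.
\end{prob}

For a simple graph the codegree is $\max_e x_e$, and this limit is called the {\em vanishing regime}. Ma, MacRury and Nuti \cite{MMN} asked for the optimal schemes in this regime for graphs, under each of the three orders. Problem~\ref{pb:main} is the random-order part of their question for arbitrary rank. A condition on pairs is the appropriate one, since the values $x_e$ alone can always be made small by splitting edges into parallel copies \cite{BZ}.

Contention resolution was introduced by Chekuri, Vondr\'ak and Zenklusen \cite{CVZ}. Feldman, Svensson and Zenklusen \cite{FSZ} made it online and used it to obtain prophet inequalities and pricing mechanisms. Most of the work on matchings concerns graphs. In random order, Brubach {\em et al.}\ \cite{BGMMS} achieved $(1-e^{-2})/2$. This was raised to $0.45$ by Pollner {\em et al.}\ \cite{PRSW} and to $0.474$ by MacRury, Ma and Grammel \cite{MMG}, who also showed that $1/2$ cannot be exceeded. In the vanishing regime, \cite{MMN} shows that the best selectability is $1/2$ in random order and $1-\log(2-1/e)$ in free order, and that it lies between $(3-\sqrt5)/2$ and about $0.390$ in adversarial order.

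For rank $k$, the arguments of \cite{EFGT} and \cite{BGMMS} give $1/(k+1)$ in adversarial order and $(1-e^{-k})/k$ in random order. Ma, MacRury and Zhang \cite{MMZ} showed that both values can be beaten, and MacRury, Nuti and Vondr\'ak \cite{MNV} recently extended both to matchoids. All these guarantees are of order $1/k$, which projective planes show to be unavoidable for general $x$. We know of no earlier guarantee for $k\ge3$ that takes advantage of small codegrees.

Small codegrees are the usual hypothesis in the study of random greedy packings; see Spencer \cite{Spe} and R\"odl and Thoma \cite{RT}. For fixed $k$, their branching process analysis suggests the answer to Problem~\ref{pb:main}. We prove that this answer holds for each individual edge and uniformly in $k$, with codegrees almost as large as those of a projective plane. We do not determine the best constant for a fixed $k$ in adversarial or free order.

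\section{Main results}

Logarithms are natural. Let
\[
\rho_k=1-k^{-1/(k-1)},
\]
and let $\alpha_k\in(0,1)$ be the solution of $\alpha=(1-\alpha)^k$. Since $\rho_k\ge(1-\rho_k)^k$, we have $\alpha_k\le\rho_k\le(\log k)/(k-1)$. Both constants are $(1+o(1))(\log k)/k$ as $k\to\infty$.

\begin{thm}\label{t:main}
For every $\eps>0$ there is $\gamma>0$ such that the following holds for all $k\ge2$. If $H$ has rank at most $k$ and $x$ has codegree at most $\gamma/(k\log^5k)$, then there is a $(1-\eps)\rho_k$-selectable scheme in random order and a $(1-\eps)\alpha_k$-selectable scheme in adversarial order.
\end{thm}

The next theorem shows that little can be improved.

\begin{thm}\label{t:upper}
Let $k\ge2$ and $\delta>0$. Suppose that every instance of rank at most $k$ and codegree at most $\delta$ has a $c$-selectable scheme.
\begin{itemize}
\item[(a)] If the order is random, then $c\le\rho_k$.
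\item[(b)] If the order is free, then $c\le(1+\log k)/k$.
\item[(c)] If $k-1$ is a prime power and $\delta\ge1/k$, then $c\le1/(k-1+1/k)$ in any order.
\end{itemize}
\end{thm}

\no{\bf Remark:} The answer to Problem~\ref{pb:main} is therefore $\rho_k$. For example, $\rho_2=1/2$, $\rho_3\approx0.423$ and $\rho_4\approx0.370$. A scheme for adversarial order can be used in the other two models, so for large $k$ the answer in each model is $(1+o(1))(\log k)/k$. By part (c), the factor $\log k$ disappears when the codegree reaches $1/k$.
\smallskip

We deduce Theorem~\ref{t:main} from two results. The first deals with bounded rank.

\begin{thm}\label{t:fixed}
If $H$ has rank at most $k$ and $x$ has codegree at most $\delta$, then there is a $(\rho_k-e^{3k}\sqrt\delta)$-selectable scheme in random order and an $(\alpha_k-e^{3k}\sqrt\delta)$-selectable scheme in adversarial order.
\end{thm}

\no{\bf Remark:} The case $k=2$ gives a short proof of the values $1/2$ and $(3-\sqrt5)/2$ from \cite{MMN}.
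\smallskip

The second result deals with large rank, and it only uses the pattern of conflicts between edges. Let $\Gamma$ be a finite graph whose vertices, which we call {\em items}, have values $x_e\in[0,1]$. Write $N(e)$ for the set of neighbours of an item $e$. Schemes for $\Gamma$ are defined as before, except that the accepted items must form an independent set. For matchings, the items are the edges of $H$ and $N(e)$ consists of the other edges that meet $e$.

\begin{thm}\label{t:graph}
Let $0<\eps<1$ and let $D$ be sufficiently large. Suppose that every item $e$ of $\Gamma$ satisfies
\begin{equation}\label{e:hyp}
x(N(e))\le D\qquad\mbox{and}\qquad x\Big(\Big\{f:\ x\big(N(e)\cap N(f)\big)>D/\log^5D\Big\}\Big)\le1,
\end{equation}
where $f=e$ is allowed. Then there is a $(1-\eps)(\log D)/D$-selectable scheme for $\Gamma$ in adversarial order.
\end{thm}

\no{\bf Remark:} Taking all values equal to $1$, we find that an $n$-vertex graph with degrees at most $D$ and codegrees at most $D/\log^5D$ has an independent set of size $(1-o(1))n(\log D)/D$. With a larger power of the logarithm this is a theorem of Campos, Jenssen, Michelen and Sahasrabudhe \cite{CJMS}. A colouring version is due to Bradshaw, Dhawan, Methuku and Wigal \cite{BDMW}. Here the set is built online, the values are arbitrary, and every item has its own guarantee.

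\section{A heuristic approach}\label{s:heur}

We first explain where the constants come from and how the scheme works. Nothing in this section is needed for the proofs.

Give the edges independent uniform arrival times in $[0,1]$. Following \cite{EFGT,MM}, aim to accept an active edge arriving at time $t$ with a prescribed probability $c(t)$. A vertex is then uncovered at time $t$ with probability at least $p(t)=1-\int_0^tc$. If vertices behaved independently, an arriving edge would be available with probability at least $p(t)^k$, so we could afford $c=p^k$. This gives $p'=-p^k$ with $p(0)=1$, whose solution is
\begin{equation}\label{e:de}
p(t)=\big(1+(k-1)t\big)^{-1/(k-1)}.
\end{equation}
The resulting selectability is $1-p(1)=\rho_k$. In adversarial order we must use a constant $c$, and the same reasoning gives $c=(1-c)^k$.

Vertices do not behave independently, so we arrange for the probabilities to come out right by other means. Each edge carries a weight. The weight drops to zero if a neighbouring edge is accepted, and otherwise it rises just enough to keep its mean equal to $1$. An active edge is accepted with probability $c$ times its weight. This is exact unless the product exceeds $1$, so the whole task is to show that weights seldom become too large. Reweighting of this kind goes back to Johansson \cite{Joh}, and we use it much as Blikstad, Svensson, Vintan and Wajc \cite{BSVW} do for online edge colouring.

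The logarithm of the weight of a surviving edge is roughly the total acceptance probability spent on its neighbours. For fixed $k$, a second moment calculation shows that this total is concentrated. For large $k$ the weights range up to about $k$, and the calculation becomes far too wasteful. The variance is governed by the probability spent on the common neighbours of {\em pairs} of edges. That is a quantity of the same kind, so its fluctuations are again governed by pairs. This self-bounding property of codegrees is the idea behind \cite{CJMS}. In our setting an edge can have arbitrarily many partners of tiny value, so some of its pairs are likely to misbehave. We give up on an edge only when its misbehaving partners have substantial total value.

\section{Algorithm and proof for bounded rank}\label{s:alg}

\subsection{The algorithm}

We describe the algorithm for items, and for a fixed order. Let $m$ be the number of items, and write $f<g$ if $f$ arrives before $g$. Each item $g$ has a {\em target} $c_g\in[0,1]$, which need not be known until $g$ arrives. It also has a {\em weight} $Z_g(i)$ after $i$ steps, with $Z_g(0)=1$. An item is {\em live} until it arrives or is {\em retired}. Step $i$, in which the $i$-th item $g$ arrives, is as follows.

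\begin{itemize}
\item[(i)] If $g$ has been retired, reject it and put $P_g=0$. Otherwise put
\[
P_g=x_g\min\{1,c_gZ_g(i-1)\},
\]
and if $g$ is active then accept it with probability $\min\{1,c_gZ_g(i-1)\}$.
\item[(ii)] Put $\xi_g=0$ if $g$ was accepted, and $\xi_g=1/(1-P_g)$ if not. Multiply the weight of every live item in $N(g)$ by $\xi_g$. All other weights stay the same.
\item[(iii)] Retire some live items, according to a rule that depends only on the history so far.
\end{itemize}

We will always have $P_g\le1/2$. Once a neighbour of $f$ has been accepted, $f$ has already arrived, or is retired, or has weight zero. So the accepted items form an independent set.

Given the history before step $i$, the item $g$ is accepted with probability $P_g$. Hence, conditional on that history,
\begin{equation}\label{e:xi}
\ex\,\xi_g=1\qquad\mbox{and}\qquad\ex\,\xi_g^2=1/(1-P_g).
\end{equation}
In particular, every weight is a martingale. We write $Z_g$ for the final weight of $g$. It equals the weight just before $g$ arrives, and is independent of whether $g$ is active.

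\subsection{Proof of Theorem~\ref{t:fixed}}

In this proof no edge is ever retired. We may assume that $\delta\le1/(2k^2)$, as the theorem is vacuous otherwise. Every edge contains a pair of vertices, so $P_g\le x_g\le\delta$.

The following lemma, proved in \S\ref{s:lemproof}, says that the algorithm does nearly as well as it would if vertices were independent. We write $a_+=\max\{a,0\}$.

\begin{lemma}\label{l:indep}
Fix the order and the targets. For an edge $e$ and a vertex $v\in e$, let
\[
\ell_v=\sum_{f\ni v,\ f<e}c_fx_f.
\]
Then $e$ is accepted with probability at least
\[
x_e\Big(\min\Big\{c_e,\ \prod_{v\in e}(1-\ell_v)_+\Big\}-k^2e^{2k}\sqrt\delta\Big).
\]
\end{lemma}

In adversarial order, set every target equal to $\alpha_k$. Then $\ell_v\le\alpha_k$, so the product in the lemma is at least $(1-\alpha_k)^k=\alpha_k$. This proves the second claim of the theorem.

In random order, the scheme draws $m$ independent uniform numbers from $[0,1]$ and hands them out in increasing order to the arriving edges. The resulting times $t_f$ are independent and uniform. Let $c_f=p(t_f)^k$, with $p$ as in (\ref{e:de}). Lemma~\ref{l:indep} applies conditional on all the times.

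Now condition only on $t_e=t$. Each $\ell_v$ is a sum of independent terms. Its mean is at most $\int_0^tp^k=1-p(t)$, and its variance is at most $\sum_{f\ni v}x_f^2\le\delta$. Thus $d_v=(\ell_v-1+p(t))_+$ has mean at most $\sqrt\delta$. Since $(1-\ell_v)_+\ge p(t)-d_v$, we have
\[
\prod_{v\in e}(1-\ell_v)_+\ge p(t)^k-\sum_{v\in e}d_v.
\]
Integrating over $t$ shows that $e$ is accepted with probability at least $x_e$ times
\[
\int_0^1p(t)^k\,dt-(k+k^2e^{2k})\sqrt\delta\ge\rho_k-e^{3k}\sqrt\delta.\qed
\]

\subsection{Proof of Lemma~\ref{l:indep}}\label{s:lemproof}

For a fixed set $A$ of edges, let $\xi(A)=\prod_{g\in A}\xi_g$. Apply (\ref{e:xi}) to one edge at a time, starting from the last. For any fixed sets $A$ and $B$ this gives
\begin{equation}\label{e:mom}
\ex\,\xi(A)=1\qquad\mbox{and}\qquad\ex\big(\xi(A)\xi(B)\big)\le\prod_{g\in A\cap B}\frac1{1-x_g}\le e^{2x(A\cap B)}.
\end{equation}
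In particular $\ex Z_e=1$ and $\ex Z_e^2\le e^{2k}$.

Let $F$ be the product of $1-P_g$ over all $g\in N(e)$ with $g<e$. Then $Z_e$ is either $0$ or $1/F$, so
\begin{equation}\label{e:acc}
\pr(e\mbox{ is accepted})=x_e\,\ex\min\{1,c_eZ_e\}=x_e\,\ex\big(Z_e\min\{F,c_e\}\big).
\end{equation}
We have $F\ge\prod_{v\in e}F_v$, where $F_v=\prod_{g\ni v,\,g<e}(1-P_g)$.

Fix $v\in e$. For an edge $f\ni v$, let $A_f$ be the set of $g\in N(f)$ with $g<f$ and $v\notin g$. Since $(1-P_g)\xi_g\le1$, we have
\[
Z_f\prod_{g\ni v,\ g<f}(1-P_g)\le\xi(A_f).
\]
Telescoping now gives
\[
1-F_v=\sum_{f\ni v,\ f<e}P_f\prod_{g\ni v,\ g<f}(1-P_g)\le S_v,\qquad\mbox{where}\quad S_v=\sum_{f\ni v,\ f<e}c_fx_f\,\xi(A_f).
\]
Therefore
\begin{equation}\label{e:F}
F\ge\prod_{v\in e}(1-S_v)_+\ge\prod_{v\in e}(1-\ell_v)_+-\sum_{v\in e}|S_v-\ell_v|.
\end{equation}

By (\ref{e:mom}), $S_v$ has mean $\ell_v$. To bound its variance, take two edges $f,f'$ containing $v$. Suppose that $f\cap f'=\{v\}$. Then every edge of $A_f\cap A_{f'}$ contains a vertex of $f\setminus\{v\}$ and a different vertex of $f'\setminus\{v\}$, so $x(A_f\cap A_{f'})\le k^2\delta$. For a given $f$, the other choices of $f'$, including $f$ itself, have total value at most $k\delta$, and for these we use $x(A_f\cap A_{f'})\le k$. Hence
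\[
\ex(S_v-\ell_v)^2\le\big(e^{2k^2\delta}-1\big)+k\delta e^{2k}\le4k^2\delta+k\delta e^{2k}\le k^2e^{2k}\delta.
\]
By Cauchy--Schwarz, $\ex\big(Z_e|S_v-\ell_v|\big)\le ke^{2k}\sqrt\delta$. The lemma follows on substituting (\ref{e:F}) into (\ref{e:acc}) and using $\ex Z_e=1$.\qed

\section{Large rank}

\subsection{Proof of Theorem~\ref{t:graph}}

Put $\eta=\eps/4$ and $L=\log D$, and let
\[
c=(1-3\eta)L/D,\qquad M=D^{1-\eta},\qquad\theta=cM,\qquad\kappa=2L^{-4}.
\]
Note that $\theta\le LD^{-\eta}$ is smaller than any fixed power of $1/L$ when $D$ is large. We use this without further comment.

Run the algorithm of \S\ref{s:alg} with every target equal to $c$. For a set $Y$ of items, let
\[
W_Y(i)=c\sum_{f\in Y}x_fZ_f(i).
\]
This sum includes items that are no longer live. An item's weight does not change after it arrives, so
\begin{equation}\label{e:spent}
\sum P_g\le W_Y(i),\quad\mbox{where the sum is over those $g\in Y$ among the first $i+1$ items.}
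\end{equation}
Call a pair $(f,f')$ of items, possibly equal, {\em heavy} at time $i$ if $W_{N(f)\cap N(f')}(i')>\kappa$ for some $i'\le i$. Let $B_f(i)$ be the set of $f'$ for which $(f,f')$ is heavy at time $i$. In part (iii) of step $i$ we retire every live item $f$ that violates either of the conditions
\begin{itemize}
\item[(A1)] $Z_f(i)\le M$;
\item[(A2)] $x(B_f(i))\le2$.
\end{itemize}
Both conditions hold for $i=0$, by (\ref{e:hyp}) and because $c\le L/D$. So they hold for all live items at the start of every step. It follows that $P_g\le\theta$, that no weight ever exceeds $2M$, and that the minimum in (i) is always attained by its second term. Consequently
\begin{equation}\label{e:ret}
\pr(e\mbox{ is accepted})=cx_e\,\ex\big(Z_e{\bf1}_{\{e\rm\ is\ not\ retired\}}\big)\ge cx_e\big(1-2M\,\pr(e\mbox{ is retired})\big).
\end{equation}

One concentration estimate controls both conditions. Its proof is given in \S\ref{s:conc}.

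\begin{lemma}\label{l:conc}
Let $Y$ be a set of items, and let $A\ge\max\{\kappa,(1+\eta)W_Y(0)\}$. Then
\[
\pr\big(\max_iW_Y(i)>A\big)\le D^{-10}.
\]
\end{lemma}

Suppose that $e$ is retired because (A1) fails. Then $\prod(1-P_g)^{-1}>M$, where the product is over the neighbours $g$ of $e$ that have arrived. Since $-\log(1-P_g)\le P_g/(1-\theta)$, these neighbours satisfy
\[
\sum P_g>(1-\theta)(1-\eta)L\ge(1-2\eta)L.
\]
By (\ref{e:spent}), $W_{N(e)}$ then exceeds $(1-2\eta)L$. On the other hand $W_{N(e)}(0)\le(1-3\eta)L$, and $(1+\eta)(1-3\eta)\le1-2\eta$. By Lemma~\ref{l:conc}, this case has probability at most $D^{-10}$.

Next consider (A2). Write $x_{ef}=x(N(e)\cap N(f))$. We always have $W_{N(e)\cap N(f)}\le2\theta x_{ef}$, so $(e,f)$ can become heavy only if $x_{ef}>1$. Moreover,
\[
\sum_fx_fx_{ef}=\sum_{g\in N(e)}x_g\,x(N(g))\le D^2.
\]
So the set $T$ of items $f$ with $1<x_{ef}\le D/L^5$ has $x(T)\le D^2$. For $f\in T$ we have $W_{N(e)\cap N(f)}(0)\le\kappa/2$. Lemma~\ref{l:conc} with $A=\kappa$ shows that $(e,f)$ becomes heavy with probability at most $D^{-10}$. Hence $\ex\,x(T\cap B_e(m))\le D^{-8}$. By (\ref{e:hyp}), the items with $x_{ef}>D/L^5$ have total value at most $1$. Thus (A2) can fail for $e$ only if $x(T\cap B_e(m))>1$, which has probability at most $D^{-8}$ by Markov's inequality.

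Altogether $e$ is retired with probability at most $2D^{-8}$. By (\ref{e:ret}), the scheme has selectability at least $c(1-4D^{-7})\ge(1-\eps)L/D$.\qed

\subsection{Proof of Lemma~\ref{l:conc}}\label{s:conc}

We need the one-sided form of Freedman's inequality \cite{Fre}; see also \cite[Theorem~1.1]{Tro}.

\begin{thm}\label{t:freed}
Let $X_0,X_1,\ldots,X_m$ be a martingale with $X_i-X_{i-1}\le b$ for every $i$. Suppose that the conditional variances of its increments always have sum at most $V$. Then for $a>0$,
\[
\pr(X_m-X_0\ge a)\le\exp\Big(-\frac{a^2}{2V+2ab/3}\Big).
\]
\end{thm}

Different items reach their largest weights at different times, so a bound on $W_Y$ does not itself bound the sum of these largest weights. We therefore follow several martingales at once. Let $J=\lceil\log_2(2M)\rceil$, and note that $J+1\le2L$. For $0\le j\le J$, let $Z^j_f$ be the martingale $Z_f$ stopped when it first becomes at least $2^j$, and put
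\[
W^j(i)=c\sum_{f\in Y}x_fZ_f^j(i).
\]
An item whose weight exceeds $M$ is retired, so $W^J=W_Y$. Let $\tau\ge1$ be the first time at which some $W^j$ exceeds $A$, with $\tau=m+1$ if there is no such time. It suffices to prove that $\pr(\tau\le m)\le D^{-10}$.

Let $Z_f^*=\max_{i<\tau}Z_f(i)$ and $w_f=cx_fZ^*_f$. If $2^j\le Z_f^*<2^{j+1}$, then $j\le J$ and $Z_f^j(\tau-1)\ge2^j>Z^*_f/2$. Hence
\begin{equation}\label{e:star}
\sum_{f\in Y}w_f\le2\sum_{j=0}^JW^j(\tau-1)\le4LA.
\end{equation}

From now on, $i$ ranges over the steps with $i\le\min\{\tau,m\}$. Let $g_i$ be the item arriving in step $i$. Let $Y_i$ be the set of items of $Y\cap N(g_i)$ that are live and have positive weight at the start of that step, and put
\[
R_i=c\sum_{f\in Y_i}x_fZ_f(i-1)\le W_Y(i-1)\le A.
\]
In step $i$, each $W^j$ changes by $\xi_{g_i}-1$ times a number in $[0,R_i]$ that is determined before the step. By (\ref{e:xi}), this change is at most $2\theta A$ and has conditional variance at most $2P_{g_i}R_i^2$.

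Expand $\sum_iP_{g_i}R_i^2$ as a sum over triples $(i,f,f')$ with $f,f'\in Y_i$. We split it according to whether $(f,f')$ is heavy at time $i-1$.

First fix $(f,f')$, and consider the steps $i$ in which $f,f'\in Y_i$ and the pair is not heavy at time $i-1$. Each corresponding $g_i$ lies in $N(f)\cap N(f')$. Applying (\ref{e:spent}) just before the last of these steps shows that their probabilities $P_{g_i}$ have sum at most $\kappa$. So the triples of this kind contribute at most $\kappa\big(\sum_{f\in Y}w_f\big)^2$.

For the remaining triples, fix $i$ and $f\in Y_i$. By (A1) and (A2),
\[
c\sum_{f'\in Y_i\cap B_f(i-1)}x_{f'}Z_{f'}(i-1)\le2\theta.
\]
Also, for a fixed $f$, the steps with $f\in Y_i$ satisfy $\sum P_{g_i}\le\log M+\theta\le L$. Indeed, each of these steps except the last multiplies the weight of $f$ by at least $\exp(P_{g_i})$, and the weight is still at most $M$ at the start of the last one. So the remaining triples contribute at most $2\theta L\sum_{f\in Y}w_f$.

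By (\ref{e:star}) and since $A\ge\kappa$, the conditional variances of each $W^j$ up to time $\tau$ have sum at most
\[
2\kappa(4LA)^2+4\theta L(4LA)\le\big(64L^{-2}+8\theta L^6\big)A^2\le65A^2/L^2.
\]
If $\tau\le m$, then some $W^j$ has risen by at least $A-W_Y(0)\ge\eta A/2$ at time $\tau$. Apply Theorem~\ref{t:freed} to each $W^j$ stopped at $\tau$, with $a=\eta A/2$, $b=2\theta A$ and $V=65A^2/L^2$. We obtain
\[
\pr(\tau\le m)\le(J+1)\exp(-\eta^2L^2/524)\le D^{-10}
\]
for large $D$.\qed

\subsection{Proof of Theorem~\ref{t:main}}

We may assume that $\eps<1$. Let $k_0$ be large in terms of $\eps$, and let $\delta$ be the codegree of $x$. For the finitely many $k<k_0$, the result follows from Theorem~\ref{t:fixed} once $\gamma\le1/2$ is small enough.

Suppose that $k\ge k_0$, and put $L=\log k$. We check (\ref{e:hyp}) with $D=k$. Clearly $x(N(e))\le k$. An edge that meets both $e$ and $f$ either contains a vertex of $e\cap f$, or contains a vertex of $e\setminus f$ and a vertex of $f\setminus e$. As $\delta\le1/(2kL^5)$, it follows that
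\[
x\big(N(e)\cap N(f)\big)\le|e\cap f|+k^2\delta\le|e\cap f|+s,\qquad\mbox{where}\quad s=\frac k{2L^5}.
\]
This can exceed $k/L^5$ only if $|e\cap f|>s$, in which case $f$ contains at least $s^2/4$ pairs of vertices of $e$. Since $\sum_fx_f\binom{|e\cap f|}2\le k^2\delta/2$, such edges $f$ have total value at most
\[
2k^2\delta/s^2\le4L^5/k\le1.
\]
So Theorem~\ref{t:graph}, with $\eps/2$ in place of $\eps$, gives a scheme for adversarial order with selectability
\[
(1-\eps/2)\frac{\log k}k\ge(1-\eps)\frac{\log k}{k-1}\ge(1-\eps)\rho_k\ge(1-\eps)\alpha_k.
\]
The guarantee holds for every order, and therefore also for a random one.\qed

\section{Upper bounds}

It remains to prove Theorem~\ref{t:upper}. Part (c) is the standard example. Take the lines of a projective plane of order $k-1$, each with value $1/k$. The codegree is $1/k$ and the total value is $k-1+1/k$, but no two lines are disjoint.

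For (a) and (b), let $H$ be the complete $k$-partite hypergraph with parts of size $n\ge1/\delta$. It has $m=n^k$ edges, and we give each the value $n/m$. The codegree is $1/n$. A $c$-selectable scheme accepts at least $cn$ edges in expectation. By a {\em box} we mean the set of edges induced by one subset from each part. After $j$ edges have been accepted, the uncovered vertices induce a box with $(1-j/n)^km$ edges.
\medskip

\no{\bf Proof of (b).} Let $j=\lceil n(\log k)/k\rceil$, and consider the moment, if there is one, at which the $j$-th edge is accepted. Any edge accepted later is an unexamined edge of the current box. Conditional on the history, each such edge is active with probability $n/m$. The expected number of later acceptances is therefore at most $(1-j/n)^kn\le n/k$. So $cn\le j+n/k$, and we let $n\to\infty$.\qed
\medskip

\no{\bf Proof of (a).} We follow the approach used for graphs in \cite{MMG}. Fix $0<\eps<\min\{c,1/2\}$. Call time $i$ {\em typical} if, in every box $B$, at most $(1-i/m)|B|+\eps^2m$ edges have yet to arrive. There are at most $2^{kn}$ boxes. By Hoeffding's inequality for sampling without replacement \cite{Hoe}, a given time fails to be typical with probability at most
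\[
\pi=2^{kn}\exp(-2\eps^4m),
\]
which tends to zero as $n\to\infty$.

Let $y_in$ be the number of edges accepted in the first $i$ steps, and let $r=\lfloor(1-\eps)m\rfloor$. Suppose that $i<r$ and that time $i$ is typical. The next edge is uniform among at least $\eps m$ remaining edges. Conditional on the history, it is therefore accepted with probability at most
\[
\frac nm\big((1-y_i)^k+\eps\big).
\]
Define
\[
\Phi_\eps(y)=\int_0^y\frac{dz}{(1-z)^k+\eps}\qquad\mbox{for }0\le y\le1.
\]
Then $0<\Phi_\eps'\le1/\eps$ and $0\le\Phi_\eps''\le k/\eps^2$. An acceptance increases $\Phi_\eps(y_i)$ by at most $\Phi_\eps'(y_i)/n+k/(\eps n)^2$, and also by at most $1/(\eps n)$. So the conditional expectation of the increase in step $i+1$ is at most $(1+2k/(\eps^2n))/m$ if time $i$ is typical, and at most $1/(\eps m)$ in any case. Summing over $i<r$ and using Jensen's inequality, we get
\[
\Phi_\eps(\ex y_r)\le\ex\,\Phi_\eps(y_r)\le1+\frac{2k}{\eps^2n}+\frac\pi\eps.
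\]
The expected number of active edges among the last $m-r$ is at most $(\eps+1/m)n$, so $\ex y_r\ge c-\eps-1/m$. Letting $n\to\infty$ gives $\Phi_\eps(c-\eps)\le1$. Letting $\eps\to0$ then gives
\[
\int_0^c\frac{dz}{(1-z)^k}\le1,
\]
which is equivalent to $c\le\rho_k$.\qed

\end{document}
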